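\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,booktabs,enumitem,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cc}{\mathbf C}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Bbo}{\mathbf B^\circ}
\newcommand{\hB}{\widehat{\mathbf B}}
\newcommand{\hBs}{\widehat{\mathbf B}^{sm}}
\newcommand{\Db}{\mathbf D}
\newcommand{\mh}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\tfr}{\mathfrak t}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hc}{\widehat{\mathfrak c}}
\newcommand{\htt}{\widehat{\mathfrak t}}
\newcommand{\hY}{\widehat Y}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
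\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Folding of Hitchin systems: the maximal domain]{Folding of Hitchin systems: the maximal domain and the integrable system of the crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be the group obtained by folding a simply-laced adjoint group $G_h$. Away from singular fibers, Beck, Donagi and Wendland identified the $G$-Hitchin system with a fixed point locus in the $G_h$-Hitchin system. We determine the largest open subset of the Hitchin base over which this identification holds. Its complement is an explicit union of images of twisted Hitchin bases and has codimension at least $4(g-1)$, where $g$ is the genus of the curve. We also answer their question about the crepant resolutions of the folded Calabi--Yau threefolds. These belong to a larger family whose intermediate Jacobians form an algebraic integrable system, namely the Hitchin system of a reductive group whose Dynkin diagram folds to the Langlands dual of that of $G$.
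\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A graph automorphism $a$ of order $m\in\{2,3\}$ folds the simply-laced Dynkin diagrams $\Delta_h=\mathrm A_{2n-1},\mathrm D_{n+1},\mathrm E_6$ (for $m=2$) and $\mathrm D_4$ (for $m=3$) to $\Delta=\mathrm C_n,\mathrm B_n,\mathrm F_4$ and $\mathrm G_2$. Lift $a$ to the automorphism of the adjoint group $G_h$ of type $\Delta_h$ which preserves a pinning, and put $\Cc=\langle a\rangle$. Then $G=G_h^\Cc$ is the adjoint group of type $\Delta$.

Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$. We write $\mh(\Sigma,H)\to\Bb(\Sigma,H)$ for the Hitchin map on the moduli space of topologically trivial polystable $H$-Higgs bundles. Put $\mh=\mh(\Sigma,G)$ and $\mh_h=\mh(\Sigma,G_h)$. Extension of the structure group gives the \emph{folding map}
\[
\iota\colon\mh\longrightarrow\mh_h^\Cc\qquad\text{over}\qquad\Bb:=\Bb(\Sigma,G)\cong\Bb(\Sigma,G_h)^\Cc .
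\]
By \cite[Theorem A]{BDW}, it is an isomorphism of integrable systems over the set $\Bbo$ of sections transversal to the discriminant. This leaves out a hypersurface, over which all singular fibers lie. Our first result says exactly how far the isomorphism extends.

Let $R$ and $W$ be the root system and the Weyl group of $G$. A subsystem $R_0\subset R$ and a subgroup $W_1\subset W$ containing $W(R_0)$ as a normal subgroup define a closed subset $\Bb(R_0,W_1)\subset\Bb$. It is the union of the images of the Hitchin bases of $R_0$, twisted by the connected \'etale $W_1/W(R_0)$-covers of $\Sigma$ (Section \ref{ss:D}). Let $\Db$ be the union of these subsets for the pairs in Table \ref{t:pairs}. Definition \ref{d:critical} describes the pairs uniformly.

\begin{table}[h]
\begin{tabular}{llll}
\toprule
$\Delta$&endoscopic pairs&cyclic pairs&$\operatorname{codim}\Db$\\ \midrule
$\mathrm C_n$&$\mathrm C_{n-k}\times\mathrm D_k$ $(2\le k\le n)$,&$(\mathrm C_{n/p})^p.p$ ($p\mid n$ prime)&$2n(g-1)$\\
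&$(\mathrm C_{n-k}\times\mathrm D_k).2$ $(1\le k\le n)$&&\\
$\mathrm B_n$&$\mathrm B_k\times\mathrm B_{n-k}$ $(1\le k\le n/2)$,&$\mathrm D_n.2$&$2n(g-1)$\\
&$\mathrm A_{n-1}.2$, \ $(\mathrm B_{n/2})^2.2$ ($n$ even)&&\\
$\mathrm F_4$&$\mathrm C_4$, \ $\mathrm B_3\times\widetilde{\mathrm A}_1$&$\mathrm D_4.3$&$16(g-1)$\\
$\mathrm G_2$&$\widetilde{\mathrm A}_2$&$\mathrm A_2.2$&$6(g-1)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The pairs $(R_0,W_1)$. A suffix gives the order of $W_1/W(R_0)$ if it is not $1$. In types $\mathrm F_4$ and $\mathrm G_2$, a tilde marks short roots.}\label{t:pairs}
\end{table}

\begin{introthm}[Theorems \ref{t:suff} and \ref{t:nec}]\label{A}
The folding map $\iota$ is an isomorphism over an open subset $U\subset\Bb$ if and only if $U\cap\Db=\emptyset$. It respects the Hitchin maps and the symplectic forms. The set $\Db$ is disjoint from $\Bbo$ and has the codimension given in Table \ref{t:pairs}.
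\end{introthm}

Thus folding never holds over the whole base. It does hold along the general singular fiber, and along some fibers containing strictly polystable Higgs bundles.

Our second result concerns the family $\mathcal X\to\Bb$ of quasi-projective Calabi--Yau threefolds with $\Cc$-action of \cite{DDP,Be2}. By \cite[Theorem B]{BDW}, $\mathcal X/\Cc$ has a simultaneous crepant resolution $\mathcal Z$ over $\Bbo$. The intermediate Jacobian $J^2(Z_b)$ is isogenous to the product of the $G$-Hitchin fiber and $m-1$ copies of the Jacobian of the fixed curve $X_b^\Cc$, so it is too large for an integrable system over $\Bbo$. At the end of \cite[\S4.2]{BDW} it is asked whether one obtains an integrable system by enlarging the family, and whether the resolution has a counterpart for Hitchin systems. Both answers are positive.

Let $L$ be the Levi subgroup with diagram $\Delta_*$ in the adjoint group with diagram $\Delta'$, as follows. Note that $\Delta_*$ is the diagram which folds to the \emph{dual} $\Delta^\vee$.
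\begin{equation}\label{e:L}
\begin{array}{llll}
\toprule
\Delta&\Delta'&\Delta_*&L\\ \midrule
\mathrm C_n&\mathrm D_{n+2}&\mathrm D_{n+1}&(SO_{2n+2}\times\C^*)/\mu_2\\
\mathrm B_n&\mathrm D_{2n}&\mathrm A_{2n-1}&GL_{2n}/\mu_2\\
\mathrm F_4&\mathrm E_7&\mathrm E_6&(E_6^{sc}\times\C^*)/\mu_3\\
\mathrm G_2&\mathrm E_6&\mathrm D_4&(Spin_8\times(\C^*)^2)/(\mu_2\times\mu_2)\\
\bottomrule
\end{array}
\end{equation}

\begin{introthm}[Proposition \ref{p:restrict} and Theorem \ref{t:CY}]\label{B}
There are an embedding $\Bb\hookrightarrow\hB:=\Bb(\Sigma,L)$ and a family $\hZ\to\hB$ of quasi-projective Gorenstein threefolds with trivial canonical bundle, whose restriction to $\Bbo$ is $\mathcal Z$. Over the entire locus $\hBs\supset\Bbo$ of smooth threefolds, $J^2(\hZ/\hBs)$ is a Calabi--Yau integrable system, and
\[
J^2(\hZ/\hBs)\cong\mh(\Sigma,L)_{|\hBs}
\]
as algebraic integrable systems. In particular, $J^2(\mathcal Z/\Bbo)\cong\mh(\Sigma,L)_{|\Bbo}$.
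\end{introthm}

This determines $J^2(Z_b)$ up to isomorphism, where \cite{BDW} gives its isogeny class.

\subsection{Relation to other works}
Garc\'ia-Prada and Ramanan \cite{GPR} showed that stable and simple fixed points of an outer automorphism reduce to the fixed group of one of its lifts; see \cite{BBG,Bar} for arbitrary finite groups. Proposition \ref{p:surj} starts from their idea. For Theorem \ref{A} we must also locate the fixed points in the Hitchin base and control $\iota$ at points with automorphisms. The sets $\Bb(R_0,W_1)$ and their description by monodromy follow Ng\^o's treatment of endoscopy \cite{Ng1,Ng2}. Their relation to automorphisms of Higgs bundles appears in \cite{GWZ}. Our proof does not use the results of \cite[\S\S3.3--3.4]{BDW}. In fact, the global injectivity of $\iota$ stated in \cite[Proposition 3.4.1]{BDW} can fail over $\Db$, see Example \ref{x:noninj}.

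Caradot \cite{Car} studied the quotient by $\Cc$ of the semi-universal deformation of a $\Delta$-singularity as a deformation of the $\Delta'$-singularity. That deformations of partial resolutions are governed by parabolic subgroups of the Weyl group is classical, see \cite{KM}. For $m=2$, the passage from $\Delta_h$ to $\Delta_*$ is a form of Shcherbak's duality of boundary singularities \cite{Sh}. Once $\hZ$ is constructed, we compare Hodge structures by the method of \cite{DDP,Be1}. Those results do not apply directly, since the points of $\Bbo$ are not transversal to the discriminant of $L$.

\subsection{Structure}
Section \ref{s:lie} contains the Lie theory. We prove Theorem \ref{A} in Section \ref{s:hit} and Theorem \ref{B} in Section \ref{s:cy}, which is independent of Sections \ref{s:lie} and \ref{s:hit}. The folding of $\mathrm A_3$ to $\mathrm C_2$ serves as a running example.

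\subsection{Notation}
\begin{itemize}
\item $T_h\subset G_h$ is the maximal torus of the pinning, with root system $R_h$ and root lattice $Q_h$. The torus $T=T_h^\Cc$ is maximal in $G$, and $\tfr=\Lie T$.
\item $\widehat G=G_h\rtimes\Cc$. For $\theta\in\widehat G$, its centralizer in $G_h$ is $G_h^\theta$. The identity component of a group $H$ is $H^\circ$.
\item A \emph{subsystem} $R_0\subset R$ is a subset stable under its own reflections. It need not be closed under sums. The reflections in $W(R_0)$ are exactly the $s_\beta$ with $\beta\in R_0$.
\item For a $\C^*$-variety $Y$ we put $Y_K=K\times_{\C^*}Y$. Thus $\Bb=H^0(\Sigma,(\tfr/W)_K)$.
\item Coarse moduli spaces and their fixed point loci carry the reduced structure.
\end{itemize}

\section{Folding and twisted conjugacy}\label{s:lie}
\subsection{Centralizers}
We use the following standard facts, see \cite{St} and \cite[\S2]{BDW}. Restriction to $T$ maps $R_h$ onto $R$. The fiber $O_\beta$ over $\beta\in R$ is a $\Cc$-orbit, with one element if $\beta$ is long and $m$ orthogonal elements if $\beta$ is short. The automorphism $a^{|O_\beta|}$ is trivial on the corresponding root spaces. The group $W$ acts on $T_h$ by $s_\beta=\prod_{\alpha\in O_\beta}s_\alpha$. We have $Z_{G_h}(T)=T_h$ and $N_{G_h}(T)=T_hN_G(T)$. The coroot lattice of $G$ consists of the invariants in that of $G_h$, so $\pi_1(G)\to\pi_1(G_h)$ is injective.

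Put
\[
T'=\{s\,a(s)^{-1}\mid s\in T_h\},\qquad\overline T=T_h/T',
\]
and write $\bar t\in\overline T$ for the class of $t\in T_h$. The characters $\beta^*=\sum_{\alpha\in O_\beta}\alpha$ form a root system of type $\Delta^\vee$ and span the character lattice $Q_h^\Cc$ of $\overline T$. So $\overline T$ is a maximal torus of the adjoint group of type $\Delta^\vee$. Since the short roots of an irreducible root system generate its root lattice,
\begin{equation}\label{e:Tprime}
T'=\{t\in T_h\mid\beta^*(t)=1\text{ for all long }\beta\in R\}.
\end{equation}
For $\kappa\in\overline T$ and $t\in T_h$ we define
\[
R_\kappa=\{\beta\in R\mid\beta^*(\kappa)=1\},\qquad R(t)=\{\beta\in R\mid\alpha(t)=1\text{ for all }\alpha\in O_\beta\}\subset R_{\bar t}.
\]

\begin{lem}\label{l:cent}
Let $t,t'\in T_h$.
\begin{enumerate}[label=\roman*)]
\item The groups $G_h^{ta}$ and $Z_G(t)$ are reductive and contain $T$ as a self-centralizing maximal torus. Their root systems are $R_{\bar t}$ and $R(t)$, and their groups $N(T)/T$ are $\Stab_W(\bar t)$ and $\Stab_W(t)$. In particular, $Z_{G_h}(G)=1$.
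\item Every semisimple element of $G_ha$ is $G_h$-conjugate to an element of $T_ha$. The elements $ta$ and $t'a$ are $G_h$-conjugate if and only if $\bar t'\in W\bar t$.
\item The order of $ta$ is a power of $m$ if and only if the order of $\bar t$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Both groups are centralizers of reductive subgroups of $\widehat G$, hence reductive. The element $ta$ permutes the root spaces of $O_\beta$ cyclically, and $(ta)^{|O_\beta|}$ acts on them by $\beta^*(t)$. The root vector of $\gfr$ for $\beta$ has a nonzero component in each of them. This gives the root systems. For $s\in T_h$ and $\dot w\in N_G(T)$ we have
\[
(s\dot w)\,ta\,(s\dot w)^{-1}=s\,a(s)^{-1}w(t)\,a ,
\]
which gives the rest of i). The first claim of ii) is in \cite[\S7]{St}. The second follows from the same formula, because a conjugating element can be chosen to normalize $T$. Finally, $(ta)^m=t\,a(t)\cdots a^{m-1}(t)$ defines a homomorphism $\overline T\to T$ whose composite with $T\to\overline T$ is the $m$-th power map. This gives iii).
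\end{proof}

\subsection{The torus $T'$}
Let $d-1$ be the number of short simple roots of $R$. So $d=n,2,3,2$ for $\Delta=\mathrm C_n,\mathrm B_n,\mathrm F_4,\mathrm G_2$. We have $W=W_{long}\rtimes S_d$, where $W_{long}$ is generated by the reflections in long roots and $S_d$ by those in short simple roots. Let $\epsilon\colon W\to S_d$ be the projection.

\begin{lem}\label{l:Tprime}
The group $W$ acts on $T'$ through $\epsilon$, and the roots fixed by $a$ are trivial on $T'$.
\begin{enumerate}[label=\roman*)]
\item If $m=2$, then $T'\cong(\C^*)^d/\C^*$, where $S_d$ permutes the coordinates and $a$ acts by inversion. The roots not fixed by $a$ restrict to the characters $e_i-e_j$, $i\neq j$, and all of these occur. If $O_\beta$ restricts to $\pm(e_i-e_j)$, then $\epsilon(s_\beta)=(ij)$.
\item If $m=3$, then $T'$ has character lattice $\Z[\mu]$, where $\mu$ is a primitive third root of unity. The automorphism $a$ acts by $\mu$, and $S_2$ acts by $\pm1$. The roots not fixed by $a$ restrict to units of $\Z[\mu]$.
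\end{enumerate}
\end{lem}
\begin{proof}
The character lattice of $T'$ is $Q_h/Q_h^\Cc$, on which reflections in fixed roots act trivially. The nodes of $\Delta_h$ not fixed by $a$ form $m$ mutually orthogonal copies of $\mathrm A_{d-1}$, which are permuted cyclically. So
\[
Q_h/Q_h^\Cc=Q(\mathrm A_{d-1})\otimes\Z[a]/(1+a+\dots+a^{m-1}),
\]
and the short simple reflections act on the first factor as the simple reflections of $\mathrm A_{d-1}$. The claims follow since $W$ is transitive on the short roots.
\end{proof}

\subsection{Critical pairs}
By a \emph{pair} $(R_0,W_1)$ we mean a subsystem $R_0$ together with a subgroup $W_1\subset W$ containing $W_0:=W(R_0)$ as a normal subgroup.

\begin{dfn}\label{d:critical}
A pair is \emph{critical} if it is of one of the following two kinds.
\begin{itemize}
\item \emph{Endoscopic:} $R_0=R_\kappa$ for some $\kappa\in\overline T$ of order exactly $m$, and $W_1\subset\Stab_W(\kappa)$ satisfies $\tfr^{W_1}=0$.
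\item \emph{Cyclic:} $W_0=\epsilon^{-1}\big((S_{d/p})^p\big)$ and $W_1=\epsilon^{-1}\big((S_{d/p})^p\rtimes\Z/p\big)$ for a prime $p\mid d$, up to conjugacy.
\end{itemize}
\end{dfn}

By Lemma \ref{l:Tprime}, a cyclic pair has the form $(R(t),\Stab_W(t))$ with $t\in T'$ of order $p$. For $m=2$, each $p$-th root of unity occurs $d/p$ times among the coordinates of $t$. For $m=3$, $t$ is any element of order $2$. For a cyclic pair, $\tfr^{W_1}=0$ and $(T')^{W_1}$ is finite.

The endoscopic pairs are read off from the involutions in $SO_{2n+1}$, $PSp_{2n}$ and $F_4$, and from the elements of order $3$ in $G_2$. The centralizers in question are:
\begin{itemize}
\item $S(O_{2k}\times O_{2n-2k+1})$ in $SO_{2n+1}$;
\item the images of $Sp_{2k}\times Sp_{2n-2k}$ (extended by $\Z/2$ if $2k=n$) and of $GL_n.2$ in $PSp_{2n}$;
\item connected groups of types $\mathrm B_4$ and $\mathrm C_3\times\mathrm A_1$ in $F_4$;
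\item $SL_3$ and $GL_2$ in $G_2$, of which $GL_2$ violates $\tfr^{W_1}=0$.
\end{itemize}
Passing to dual root systems gives the pairs of Table \ref{t:pairs}. For every critical pair, $W_1/W_0$ is cyclic.

\section{Folding over the Hitchin base}\label{s:hit}
\subsection{The locus $\Db$ and cameral curves}\label{ss:D}
Let $(R_0,W_1)$ be a pair, and let $\rho\colon\pi_1(\Sigma)\to W_1/W_0$ be a surjection with associated cover $\Sigma_\rho\to\Sigma$. Let $\Bb_\rho$ be the space of $W_1/W_0$-equivariant maps $\Sigma_\rho\to(\tfr/W_0)_K$ over $\Sigma$. The natural map $\Bb_\rho\to\Bb$ is a graded map of positively graded affine spaces which sends only $0$ to $0$, so it is finite. We define $\Bb(R_0,W_1)$ as the union of the images over the finitely many $\rho$. If $R_0'\supset R_0$ is a $W_1$-stable subsystem, then
\begin{equation}\label{e:incl}
\Bb(R_0,W_1)\subset\Bb\big(R_0',W_1W(R_0')\big).
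\end{equation}
Let $\Db_{end}$ and $\Db_{cyc}$ be the unions of these sets over the endoscopic and the cyclic pairs, so that $\Db=\Db_{end}\cup\Db_{cyc}$.

We call $b\in\Bb$ \emph{generically regular} if it does not map $\Sigma$ into the discriminant. For such $b$, choose an irreducible component of the cameral curve $b^*\tfr_K$. Its normalization is a Galois cover of $\Sigma$ with group $W_b\subset W$. Let $I_b\subset W_b$ be generated by the stabilizers of points of this cover. Changing the component conjugates $(I_b,W_b)$. If $b$ comes from $\Bb_\rho$, we may choose the component in $\Sigma_\rho\times_{(\tfr/W_0)_K}\tfr_K$. Since $\Sigma_\rho$ is connected and \'etale over $\Sigma$, we then have
\begin{equation}\label{e:mono}
I_b\subset W_0,\qquad W_bW_0=W_1 .
\end{equation}

\begin{lem}\label{l:generic}
Let $(R_0,W_1)$ be critical. The image of $\Bb_\rho$ has codimension $(|R|-|R_0|)(g-1)$ in $\Bb$. Its general point $b$ is generically regular, and $(I_b,W_b)$ is conjugate to $(W_0,W_1)$.
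\end{lem}
\begin{proof}
Choose homogeneous generators of $\C[\tfr]^{W_0}$, of degrees $d_j$, which are eigenvectors of $W_1/W_0$ and compatible with the splitting $\tfr=\tfr^{W_0}\oplus(\tfr^{W_0})^\perp$. Then $\Bb_\rho=\bigoplus_jH^0(K^{d_j}\otimes N_j)$ for torsion line bundles $N_j$. If $d_j=1$, then $N_j$ is nontrivial because $\tfr^{W_1}=0$. So the $j$-th summand has dimension $(2d_j-1)(g-1)$, and $\sum(2d_j-1)=\dim\tfr+|R_0|$. This gives the codimension. Each summand is nonzero, so evaluation at a general point of $\Sigma$ is surjective. Hence a general $b$ is generically regular.

The summands with $d_j\ge2$ have no base points, and the discriminant of $W_0$ involves only these. So a general section is transversal to this discriminant, and $\Sigma_\rho\times_{(\tfr/W_0)_K}\tfr_K$ is smooth. On any connected component of this curve, a root $\beta\in R_0$ is a section of the pullback of $K$. It therefore has a zero, and $s_\beta$ fixes that point. Hence $I_b=W_0$, and $W_b=W_1$ by \eqref{e:mono}.
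\end{proof}

The smallest value of $|R|-|R_0|$ in Table \ref{t:pairs} is attained by $\mathrm D_n$, $\mathrm D_n$, $\mathrm C_4$ and $\mathrm A_2$ respectively. This gives the last column. The last paragraph of the proof also shows that $I_b=W$ for $b\in\Bbo$. So $\Bbo\cap\Db=\emptyset$ by \eqref{e:mono}.

In types $\mathrm B_n$ and $\mathrm C_n$, let $x_1,\dots,x_n$ be the standard coordinates on $\tfr$. We identify $b\in\Bb$ with the polynomial $P_b(u)=\prod(u-x_i^2)=u^n+b_2u^{n-1}+\dots+b_{2n}$, where $b_j\in H^0(K^j)$.

\begin{lem}\label{l:regular}
Every $b\notin\Db$ is generically regular.
\end{lem}
\begin{proof}
Suppose that $b$ is not generically regular.

In types $\mathrm B_n$ and $\mathrm C_n$, either $P_b(0)=0$ or $P_b$ has a repeated factor. Monic factors of $P_b$ have holomorphic coefficients. In type $\mathrm B_n$, $P_b$ is reducible, so $b$ comes from some $\mathrm B_k\times\mathrm B_{n-k}$. In type $\mathrm C_n$, $P_b$ has a factor of degree $k\ge2$ whose constant term is the square of a section of $K^k$: take $P_b$ itself, or the square of a repeated factor. So $b$ comes from $\mathrm C_{n-k}\times\mathrm D_k$.

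In type $\mathrm G_2$, the product $\delta_l$ of the long roots or the product $\delta_s$ of the short roots vanishes on $b$. The double covers $\tfr/W(\widetilde{\mathrm A}_2)$ and $\tfr/W(\mathrm A_2)$ of $\tfr/W$ are obtained by adjoining $\sqrt{\delta_l}$ and $\sqrt{\delta_s}$. Taking this square root to be zero shows that $b$ comes from $\widetilde{\mathrm A}_2$ or from $\mathrm A_2.2$.

In type $\mathrm F_4$, let $\Sigma'$ be the normalization of a component of the reduced cameral curve. Its pointwise stabilizer is a nontrivial reflection group $W'$. Its stabilizer is $W'\rtimes N$, where $N$ preserves a set of positive roots of $W'$, and $\Sigma'/N=\Sigma$. The group $N$ fixes the sum of these positive roots, so it lies in a proper parabolic subgroup $W''$. Choose an involution $\kappa$ in the nontrivial torus $(\overline T^{W''})^\circ$. Then $N\subset W(R_\kappa)$, so $b\in\Bb(R_\kappa,W(R_\kappa))$. This pair is endoscopic, because every involution of $F_4$ has a semisimple centralizer.
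\end{proof}

\begin{ex}\label{x:C2}
For $\Delta=\mathrm C_2$, a point $b=(b_2,b_4)$ lies in $\Db$ if and only if one of the following holds for a line bundle $N$ with $N^2=\Oo$:
\begin{itemize}
\item $b_4$ is the square of a section of $K^2\otimes N$;
\item $N\ne\Oo$, and $P_b(\alpha^2)=0$ for a section $\alpha$ of $K\otimes N$;
\item $N\neq\Oo$, and $b_2^2-4b_4$ is the square of a section of $K^2\otimes N$.
\end{itemize}
A general $P_b=(u-\alpha^2)(u-q)$ with $\alpha\in H^0(K)$ and $q\in H^0(K^2)$ is not in $\Db$, although its Hitchin fiber contains strictly polystable points.
\end{ex}

\subsection{Framed Higgs bundles}
Fix $x_0\in\Sigma$ and a trivialization of $K_{x_0}$. Let $\Rc_h$ be the moduli scheme of topologically trivial semistable $G_h$-Higgs bundles with a frame at $x_0$, and let $\Rc\subset\Rc_h$ be the corresponding closed subscheme for $G$ \cite[\S9]{Si2}. The group $\widehat G$ acts on $\Rc_h$. The good quotients of $\Rc_h$ by $G_h$ and of $\Rc$ by $G$ are $\mh_h$ and $\mh$. We write $E$ for a framed Higgs bundle and $\varphi$ for its Higgs field.

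The nonabelian Hodge correspondence \cite[\S6]{Si1} attaches to a polystable $E\in\Rc_h$ a representation of $\pi_1(\Sigma,x_0)$, whose image has reductive Zariski closure $\Gamma_E\subset G_h$. The framed Higgs bundle reduces to $\Gamma_E$, and its stabilizer in $\widehat G$ is the centralizer of $\Gamma_E$. Since $\pi_1(G)\to\pi_1(G_h)$ is injective, the polystable points of $\Rc$ are exactly the polystable points of $\Rc_h$ fixed by $a$.

Suppose that $\Gamma_E$ lies in one of the groups $H$ of Lemma \ref{l:cent} i), with root system $R_0$. Let $W_1$ be the group $N(T)/T$ of $H^\circ\Gamma_E$. Then $E$ reduces to $H^\circ\Gamma_E$, and its quotient by $H^\circ$ is a connected $W_1/W_0$-cover. Applying the adjoint quotient of $H^\circ$ to $\varphi$, we see that the image $b$ of $E$ in the Hitchin base satisfies
\begin{equation}\label{e:reduce}
b\in\Bb(R_0,W_1).
\end{equation}

We call $E\in\Rc$ \emph{adapted} if it is polystable and $\varphi(x_0)$ is a regular element of $\tfr$. For generically regular $b$ we choose $x_0$ such that $b(x_0)$ is not in the discriminant. Then every point of $\mh$ over $b$ has an adapted representative $E$, and we define $I_b$ and $W_b$ by the component through $\varphi(x_0)$. Let $A$ be the stabilizer of $E$ in $G_h$. Its stabilizers in $G$ and $\widehat G$ are $A^a$ and $A\rtimes\Cc$. As $\varphi(x_0)$ is regular in $\gfr_h$, we have $A\subset T_h$. Applying \eqref{e:reduce} and \eqref{e:mono} to $H=Z_G(t)$ gives
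\begin{equation}\label{e:aut}
I_b\subset W(R(t)),\qquad W_b\subset\Stab_W(t)\qquad\text{for all }t\in A.
\end{equation}

Let $V$ be the first hypercohomology of the complex $[\varphi,-]\colon E(\gfr_h)\to E(\gfr_h)\otimes K$. It is an $A\rtimes\Cc$-module. The weights of $A$ on $V$ are trivial or restrictions of roots, and $V^a$ is the corresponding space for $\gfr$.

\begin{lem}\label{l:luna}
Let $E$ be adapted. The formal neighborhoods of $[E]$ in $\mh$ and $\mh_h$ have closed immersions into those of $0$ in $V^a\git A^a$ and $V\git A$, under which $\iota$ is induced by $V^a\subset V$. If $A$ is finite, these immersions are isomorphisms, and $V\cong\gfr_h^{\oplus(2g-2)}$ as an $A\rtimes\Cc$-module.
\end{lem}
\begin{proof}
Embed a saturated affine $\widehat G$-stable neighborhood of $E$ into a representation of $\widehat G$. Let $N$ be an $A\rtimes\Cc$-stable complement to $\gfr_h\cdot E$ in this representation. Then $\Rc_h\cap(E+N)$ is a Luna slice for $G_h$ at $E$ \cite{Lu}. Since $N^a$ is a complement to $\gfr\cdot E$ in the $a$-invariants, $\Rc\cap(E+N^a)$ is a Luna slice for $G$. The tangent spaces of the slices are $V$ and $V^a$. Choose an $A\rtimes\Cc$-equivariant map from the first slice to $V$ which sends $E$ to $0$ and has differential the identity. It is a closed immersion on formal neighborhoods and sends the second slice to $V^a$. Taking invariants gives the first claim.

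If $A$ is finite, the hypercohomology vanishes in degree $0$, and by Serre duality in degree $2$. So both slices are smooth. Riemann--Roch, applied to the isotypic components of $E(\gfr_h)$, gives the module structure.
\end{proof}

\subsection{Folding away from $\Db$}
\begin{prop}\label{p:surj}
The map $\iota$ is surjective over $\Bb-\Db_{end}$.
\end{prop}
\begin{proof}
Let $E\in\Rc_h$ be polystable with $[E]\in\mh_h^\Cc$, and let $b$ be its image in $\Bb$. The centralizer of $\Gamma_E$ in $\widehat G$ meets $G_ha$. Every component of an algebraic group contains an element of finite order. Taking its $m$-primary part, we find $\theta\in G_ha$ which centralizes $\Gamma_E$ and whose order is a power of $m$. Choose such a $\theta$ with $\dim G_h^\theta$ maximal. After changing the frame, $\theta=ta$ with $t\in T_h$, and the order of $\kappa=\bar t$ is a power of $m$. By \eqref{e:reduce} for $H=G_h^\theta$, we have $b\in\Bb(R_\kappa,W_1)$ with $W_1\subset\Stab_W(\kappa)$.

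We claim that $\tfr^{W_1}=0$. The torus $Z=(T^{W_1})^\circ$ is central in $H^\circ\Gamma_E$, so $s\theta$ centralizes $\Gamma_E$ for all $s\in Z$. If $Z\neq1$, then some $\beta^*$ is nontrivial on $Z$, and $\beta\notin R_\kappa$. We can choose $s\in Z$ of $m$-power order with $\beta^*(st)=1$. Then $R_{\bar s\kappa}\supset R_\kappa\cup\{\beta\}$, contrary to the choice of $\theta$.

If $\kappa\neq1$, let $\kappa'$ be a power of $\kappa$ of order $m$. Then $(R_{\kappa'},W_1W(R_{\kappa'}))$ is endoscopic, and $b\in\Db_{end}$ by \eqref{e:incl}. If $\kappa=1$, then $\theta$ is conjugate to $a$, so $[E]$ is in the image of $\iota$.
\end{proof}

\begin{lem}\label{l:conn}
Let $E$ be adapted, lying over $b\notin\Db_{cyc}$, and put $A'=A\cap T'$.
\begin{enumerate}[label=\roman*)]
\item If $m=2$, then $A'=\{s\in T'\mid s_i=s_j\text{ for }i\sim j\}$ for an equivalence relation $\sim$ on $\{1,\dots,d\}$. If $m=3$, then $A'=1$ or $A'=T'$.
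\item The map $s\mapsto s\,a(s)^{-1}$ is surjective on $A'$, and $A=A'A^a$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $1\neq t\in A'$. We show that $\Gamma_E\subset Z_G(t)^\circ$. Otherwise \eqref{e:reduce} gives $b\in\Bb(R(t),W_1)$ with $W(R(t))\subsetneq W_1\subset\Stab_W(t)$. If $m=3$, then $R(t)$ is the set of long roots by Lemma \ref{l:Tprime}. So this pair is cyclic, a contradiction.

If $m=2$, lift $t$ to $(t_1,\dots,t_d)\in(\C^*)^d$. Each $w\in W_1$ multiplies this vector by a scalar $\zeta(w)$. By Lemma \ref{l:Tprime} the character $\zeta$ has kernel $W(R(t))$, so its image is $\mu_r$ with $r>1$. Choose a prime $p\mid r$ and a map of sets $c\colon\C^*\to\mu_p$ with $c(\nu x)=\nu^{r/p}c(x)$ for all $\nu\in\mu_r$. Then $w$ multiplies $t'=(c(t_1),\dots,c(t_d))$ by $\zeta(w)^{r/p}$. Hence all $p$-th roots of unity occur equally often in $t'$. Moreover $R(t)\subset R(t')$ and $W_1W(R(t'))=\Stab_W(t')$. By \eqref{e:incl} we get $b\in\Db_{cyc}$, again a contradiction.

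Thus $\Gamma_E\subset Z_G(t)^\circ$, and $A'$ contains every $s\in T'$ with $R(s)\supset R(t)$. These $s$ form a torus of the shape stated in i). So the group $A'$ is a union of finitely many such tori, and hence is one of them.

The map $s\mapsto s\,a(s)^{-1}$ has finite kernel on $T'$, so it is surjective on the torus $A'$. For $t\in A$ we can therefore write $t\,a(t)^{-1}=s\,a(s)^{-1}$ with $s\in A'$. Then $s^{-1}t\in A^a$.
\end{proof}

\begin{prop}\label{p:imm}
The map $\mh\to\mh_h$ is injective and unramified over every generically regular $b\notin\Db_{cyc}$.
\end{prop}
\begin{proof}
Let $E$ be adapted over $b$.

\emph{Injectivity.} Suppose $E=hE'$ with $E'\in\Rc$ and $h\in G_h$. Then $hah^{-1}$ fixes $E$, so $hah^{-1}=ta$ with $t\in A$. By Lemma \ref{l:cent} ii), $t\in A'$. By Lemma \ref{l:conn}, $ta=sas^{-1}$ for some $s\in A'$. Hence $s^{-1}h\in G$, and $E=s^{-1}hE'$.

\emph{Unramifiedness.} By Lemma \ref{l:luna}, it suffices to show that $\C[V]^A\to\C[V^a]^{A^a}$ is surjective. The target is spanned by restrictions of products $f_1\cdots f_N$, where $f_i\in V^*$ has $A$-weight $\chi_i$ and $\sum\chi_i$ is trivial on $A^a$. Replacing a factor $f_i$ by a translate under $\Cc$ changes neither its restriction to $V^a$ nor the restriction of its weight to $A^a$. Since $A=A'A^a$, it is enough to find translates for which $\sum\chi_i$ is trivial on $A'$. We may ignore the $\chi_i$ which are trivial on $A'$.

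Let $m=2$. Then $A'\cong(\C^*)^r/\C^*$, and each $\chi_i$ restricts to some $e_j-e_k$. We view it as an oriented edge of a graph on $r$ vertices. Translation by $a$ reverses the edge. The sum $\sum\chi_i$ is trivial on the elements $(1,\dots,1,-1,1,\dots,1)$ of $A^a$, so every vertex has even degree. The graph is therefore an edge-disjoint union of cycles. Orienting each cycle makes the sum vanish.

Let $m=3$ and $A'=T'$. Then $n_+$ of the $\chi_i$ restrict to powers of $\mu$, and the other $n_-$ restrict to negatives of such powers. Translation multiplies a weight by any power of $\mu$. The character group of $(T')^a$ is $\Z[\mu]/(1-\mu)=\Z/3$, so $n_+\equiv n_-\bmod 3$. We can thus arrange the weights in pairs $1,-1$ and triples $\pm(1,\mu,\mu^2)$, and the sum vanishes.
\end{proof}

\begin{thm}\label{t:suff}
Over $\Bb-\Db$, the map $\iota\colon\mh\to\mh_h^\Cc$ is an isomorphism which respects the Hitchin maps and the symplectic forms.
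\end{thm}
\begin{proof}
The Hitchin maps are proper, hence so is $\iota$. By Lemma \ref{l:regular} and Proposition \ref{p:imm}, it is injective and unramified over $\Bb-\Db$, hence a closed immersion there. It is surjective there by Proposition \ref{p:surj}. The symplectic forms are given by Serre duality on $V^a$ and $V$. They agree on $V^a$ if we use the Killing form of $\gfr_h$ and its restriction to $\gfr$.
\end{proof}

\subsection{Failure of folding along $\Db$}
To a critical pair we attach a group $H$ with root system $R_0$. In the endoscopic case, $H=G_h^\theta$ with $\theta=ta$ and $\bar t=\kappa$. In the cyclic case, $H=Z_G(t)$ with $t\in T'$ as described after Definition \ref{d:critical}. By Lemma \ref{l:cent}, $W_1/W_0$ is a subgroup of $\pi_0(H)$.

\begin{lem}\label{l:exist}
Over every point of $\Bb(R_0,W_1)$ there is a polystable $E\in\Rc_h$ which is fixed by the centralizer of $H$ in $\widehat G$.
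\end{lem}
\begin{proof}
We twist the Hitchin section \cite{Hit}. Choose a pinning of $H^\circ$, and an element $\nu\in H$ of finite order which preserves it and whose class generates $W_1/W_0$. Then $\nu$ commutes with the principal homomorphism $SL_2\to H^\circ$. The isomorphism of the Kostant slice with $\tfr/W_0$ is $\nu$-equivariant. Lift $\rho$ to $\tilde\rho\colon\pi_1(\Sigma)\to\Z$. Let $E$ be the $H$-bundle induced from $(K^{1/2}\oplus K^{-1/2},\tilde\rho)$ by $SL_2\times\Z\to H$, where $1\in\Z$ maps to $\nu$. Through the Kostant slice, each point of $\Bb_\rho$ defines a Higgs field on $E$ with this point as its characteristic.

On a finite \'etale cover, $E$ becomes a Higgs bundle in the Hitchin section of $H^\circ$. So its extension to $G_h$ is polystable there, and hence on $\Sigma$. This extension is topologically trivial, because $SL_2\times\Z\to G_h$ lifts to the simply connected cover. Finally, we choose the frame inside the $H$-bundle.
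\end{proof}

\begin{thm}\label{t:nec}
If $\iota$ is an isomorphism over an open set $U\subset\Bb$, then $U\cap\Db=\emptyset$.
\end{thm}
\begin{proof}
Each $\Bb_\rho$ is irreducible. So if $U$ meets its image, then $U$ contains a general point $b$ as in Lemma \ref{l:generic}. Let $E$ be the Higgs bundle over $b$ given by Lemma \ref{l:exist}.

\emph{Cyclic pairs.} Here $E$ is fixed by $a$ and by a nontrivial element of $G_h$. After changing the frame by $G$, it is adapted and $A\ne1$. Since $I_b\supset W_{long}$, equations \eqref{e:aut} and \eqref{e:Tprime} give $A\subset(T')^{W_b}$. So $A$ is finite.

For $t\in A$, write $ta=hah^{-1}$ with $h\in T_h$. Then $h^{-1}E$ is fixed by $a$, so it lies in $\Rc$. By injectivity of $\iota$, we have $h^{-1}E=h'E$ with $h'\in G$. Then $s=hh'$ lies in $A$, and $t=s\,a(s)^{-1}$. Thus $s\mapsto s\,a(s)^{-1}$ is surjective on the finite group $A$, and its kernel $A^a$ is trivial.

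By Lemma \ref{l:luna}, $\iota$ is formally the map $V^a\to V/A$. Write $V=V^A\oplus V_1$ as $A\rtimes\Cc$-modules. The differential at $0$ of every $A$-invariant function vanishes on $V_1$. As $\iota$ is unramified, $V_1^a=0$, that is, $V^a\subset V^A$. Since $V\cong\gfr_h^{\oplus(2g-2)}$, the group $A$ centralizes $G$. Hence $A=1$, a contradiction. So $U\cap\Db_{cyc}=\emptyset$.

\emph{Endoscopic pairs.} Here $E$ is fixed by $\theta$, so $[E]\in\mh_h^\Cc$. By surjectivity of $\iota$, we can change the frame so that $E$ is adapted. Then $\theta$ becomes $ta$ with $t\in A$ and $\bar t\in W\kappa$. By the first part $b\notin\Db_{cyc}$, so Lemma \ref{l:conn} gives $A=A'A^a$. Without changing $\bar t$, we may therefore assume $t\in A^a\subset T$. By \eqref{e:aut},
\[
I_b\subset W(R(t))\subset W(R_{\bar t}).
\]
The outer groups are both conjugate to $W_0$, so $R(t)=R_{\bar t}$.

For a short root $\beta$ we have $\beta^*(t)=\beta(t)^m$. So $\beta(t)^{m^2}=1$, and $\beta(t)^m=1$ implies $\beta(t)=1$. Thus $\beta(t)$ has order $1$ or $m^2$. The short roots generate the character lattice of $T$ and $t\neq1$, so some short root takes a value $\zeta$ of order $m^2$. Let $\Phi$ be the set of short roots with $\beta(t)=\zeta$. By \eqref{e:aut} it is stable under $W_b$. Since $\tfr^{W_b}=0$, it follows that $\sum_{\beta\in\Phi}\beta=0$.

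If $m=3$, evaluation at $t$ shows that $9$ divides $|\Phi|$, but there are only six short roots. If $m=2$, two elements of $\Phi$ have negative inner product. They are not opposite because $\zeta\ne\zeta^{-1}$. So their sum is a short root with value $-1$ on $t$, which we have excluded. Hence $U\cap\Db_{end}=\emptyset$.
\end{proof}

\begin{ex}\label{x:noninj}
Let $G=SO_{2n+1}\subset G_h=PSO_{2n+2}$ with $n\ge2$; the running example is $n=2$. Take a Zariski dense representation $\pi_1(\Sigma)\to O_{2n}$ which factors through a free group. Let $\mathcal V$ be the associated orthogonal Higgs bundle and $N=\det\mathcal V$. Then $\mathcal V\oplus N$ and $(\mathcal V\otimes N)\oplus N$ are distinct points of $\mh$ over $\Db_{cyc}$. They have the same image in $\mh_h$, because
\[
(\mathcal V\oplus N\oplus\Oo)\otimes N\cong(\mathcal V\otimes N)\oplus N\oplus\Oo .
\]
\end{ex}

\section{Crepant resolutions and the Hitchin system of $L$}\label{s:cy}
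\subsection{Deforming the resolutions}
Let $S\to\tfr/W$ be the semi-universal $\C^*$-deformation of the $\Delta_h$-singularity with its $\Cc$-action. The threefold $X_b$ is the pullback of $S_K$ along $b\in\Bb$, and it is smooth for $b\in\Bbo$ \cite[\S\S2.5, 4.1]{BDW}. Equations for $S$ come from the invariant part of the Jacobian ring. Let $a$ act by $(x,y,z)\mapsto(\mu x,\mu^{-1}y,z)$, where $\mu$ is a primitive $m$-th root of unity. In terms of the invariants $u=x^m$, $v=y^m$ and $w=xy$, the family $S$ is given by $v+F(u,w,z)=0$ with
\[
\begin{array}{llll}
\toprule
\Delta&F&\text{weights of }(x,y,z)&k\\ \midrule
\mathrm C_n&z^2+u^n+b_2u^{n-1}+\dots+b_{2n}&(1,n,n)&2\\
\mathrm B_n&zu+z^n+b_2z^{n-1}+\dots+b_{2n}&(n-1,n,2)&n\\
\mathrm F_4&z^3+u^2+b_2zu+b_6u+b_8z+b_{12}&(3,6,4)&3\\
\mathrm G_2&z^2+u+b_2w+b_6&(2,2,3)&2\\
\bottomrule
\end{array}
\]
Here the $b_j$ are coordinates of weight $j$ on $\tfr/W$, and $k$ is the degree of $F$ in $z$. In every case $\operatorname{wt}(w)=(k-1)\operatorname{wt}(z)+1$.

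We deform the relation $uv=w^m$. Let $Q_0,\dots,Q_{m-1}$ be polynomials in $z$ of degree less than $k$, with $Q_{m-2}=0$. Let $\hc=\tfr/W\times\C^{k(m-1)}$ be the space of all $(b,Q)$. We grade it such that each $Q_i(z)$ has the weight of $w$. All weights are then positive, and the coefficient $\ell_i$ of $z^{k-1}$ in $Q_i$ has weight $1$. Define $Y\to\hc$ by
\begin{equation}\label{e:Y}
uv=\prod_{i=0}^{m-1}\big(w+Q_i(z)\big),\qquad v+F(u,w,z)=0 .
\end{equation}
The central fiber is $uF+w^m=0$ with $b=0$. This is the simple singularity of type $\Delta'$ in \eqref{e:L}.

The first equation of \eqref{e:Y} has the standard projective simultaneous resolution. It is covered by charts $\C^3\times\hc$ with coordinates $(\xi_j,\eta_j,z)$ for $0\le j<m$, where $\xi_{j+1}=1/\eta_j$ and
\[
w=\xi_j\eta_j-Q_j,\qquad u=\xi_j\prod_{i<j}(w+Q_i),\qquad v=\eta_j\prod_{i>j}(w+Q_i).
\]
Let $\hat\sigma\colon\hY\to\hc$ be the hypersurface $v+F=0$ in this resolution. The relative forms $d\xi_j\wedge d\eta_j\wedge dz$ all equal $u^{-1}du\wedge dw\wedge dz$. Dividing by $v+F$ and taking the residue gives a generator $\omega$ of the relative dualizing sheaf of $\hat\sigma$. It has weight $\operatorname{wt}(w)+\operatorname{wt}(z)-k\operatorname{wt}(z)=1$.

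Let $\hY_*\subset\hY$ be the part in the chart $j=m-2$. Dropping the index, its equation is
\begin{equation}\label{e:chart}
\begin{aligned}
\xi\eta^2+\eta\,Q_1(z)+F(\xi,\xi\eta,z)&=0&&(m=2),\\
\xi\eta(\xi+\eta+b_2)+\xi\,Q_0(z)+\eta\,Q_2(z)+z^2+b_6&=0&&(m=3).
\end{aligned}
\end{equation}
Let $\gfr_*$ be the simple Lie algebra of type $\Delta_*$, and let $S_*\to\tfr_*/W_*$ be its subregular Slodowy slice, graded such that $\tfr_*$ has weight $1$.

\begin{prop}\label{p:chart}
The map $\hat\sigma$ is smooth outside $\hY_*$. There is a graded map $\lambda\colon\hc\to\tfr_*/W_*$ such that $\hY_*\cong\lambda^*S_*$ equivariantly and $(\ell,\lambda)\colon\hc\to\C^{m-1}\times\tfr_*/W_*$ is an isomorphism.
\end{prop}
\begin{proof}
The complement of the chart consists of the plane $\xi_{m-1}=0$ and, for $m=3$, the plane $\eta_0=0$. On these planes $v+F$ equals $\eta_{m-1}$, respectively $\xi_0$, plus a function of $z$. This proves the first claim.

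At $0\in\hc$, equation \eqref{e:chart} defines a singularity of type $\Delta_*$ with positive weights. The following list gives its equation, and the monomials whose coefficients are the parameters other than the $\ell_i$.
\[
\begin{array}{lll}
\mathrm C_n:&\xi\eta^2+\xi^n+z^2,&1,\xi,\dots,\xi^{n-1},\ \eta;\\
\mathrm B_n:&\xi(\eta^2+z)+z^n,&1,z,\dots,z^{n-1},\ \eta,\eta z,\dots,\eta z^{n-2};\\
\mathrm F_4:&\xi\eta^2+\xi^2+z^3,&1,\xi,\eta,\ z,\xi z,\eta z;\\
\mathrm G_2:&\xi\eta(\xi+\eta)+z^2,&1,\xi,\eta,\xi\eta.
\end{array}
\]
In each case these monomials form a basis of the Jacobian ring. The slice $S_*$ is a semi-universal $\C^*$-deformation \cite[\S\S2.5, 8.7]{Slo}, which provides $\lambda$. It is algebraic because all weights are positive. By the list, $(\ell,\lambda)$ has invertible differential at $0$. Being graded, it is an isomorphism.
\end{proof}

Put $\hB=H^0(\Sigma,\hc_K)$. It contains $\Bb$ as the locus $Q=0$. Let $\hZ\to\hB$ be the family whose fiber $\widehat Z_b$ is the pullback of $\hY_K$ along $b$. These threefolds are quasi-projective and Gorenstein. Since $\omega$ has weight $1$, it defines a generator $\Omega_b$ of the canonical sheaf of $\widehat Z_b$.

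\begin{prop}\label{p:restrict}
The restriction of $\hZ$ to $\Bbo$ is the simultaneous crepant resolution $\mathcal Z$ of $\mathcal X_{|\Bbo}/\Cc$.
\end{prop}
\begin{proof}
For $Q=0$, the family $\hY$ is the preimage of $S/\Cc$ under the minimal resolution of the factor $\C^2/\Cc$. Let $b\in\Bbo$. At a fixed point of $X_b$, the differential of the defining equation is nonzero and $\Cc$-invariant, so it involves neither $dx$ nor $dy$. Hence $x$, $y$ and an invariant function are local coordinates on $X_b$, also in families. So $\hZ_{|\Bbo}\to\mathcal X_{|\Bbo}/\Cc$ is locally the product of the minimal resolution of $\C^2/\Cc$ with a smooth space. This is the resolution of \cite[Proposition 4.2.3]{BDW}.
\end{proof}

\subsection{Cohomology and periods of the surfaces}
Put $\htt=\C^{m-1}\times\tfr_*$, and let $q\colon\htt\to\hc$ be the quotient by $W_*$. By Proposition \ref{p:chart}, Grothendieck's simultaneous resolution of $S_*$ induces a $\C^*$-equivariant simultaneous resolution $\widetilde Y\to\htt$ of $q^*\hY$. The surface $\widetilde Y_0$ has trivial canonical bundle, so it is the minimal resolution of the $\Delta'$-singularity. The curves contracted by $\widetilde Y_0\to\hY_0$ form a subdiagram $\Delta_*\subset\Delta'$, which defines the Levi subgroup $L$ of \eqref{e:L}. Its Weyl group is $W_*$, and its center is connected. Its maximal torus $T_L$ has as character lattice the root lattice $H_2(\widetilde Y_0,\Z)$ of $\Delta'$. Its cocharacter lattice is $\Lambda=H^2(\widetilde Y_0,\Z)$.

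All our families are trivial at infinity. Indeed, $Y$ deforms a quasi-homogeneous isolated singularity by terms of lower degree. Its fiberwise closure in the weighted projective stack therefore adds a fixed smooth orbifold curve, along which the family is smooth. The map $\hY\to Y$ is an isomorphism away from the sets $u=v=w+Q_i=0$, which are finite over $\hc$ because $F(0,-Q_i(z),z)$ is monic in $z$. The critical locus of $\hat\sigma$ is finite over $\hc$ as well. Consequently:
\begin{itemize}
\item $\widetilde Y\to\htt$ is a differentiably trivial fiber bundle;
\item $R\hat\sigma_*\Z$ commutes with base change;
\item the set $\hBs$ of all $b$ with $\widehat Z_b$ smooth is Zariski open, and the groups $H^3(\widehat Z_b,\Z)$ form a variation of mixed Hodge structures on it.
\end{itemize}

\begin{prop}\label{p:cohom}
We have $R^0\hat\sigma_*\Z=\Z$ and $R^2\hat\sigma_*\Z\cong(q_*\Lambda)^{W_*}$. The other direct images vanish.
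\end{prop}
\begin{proof}
For $t\in\htt$, the curves contracted by $\widetilde Y_t\to\hY_{q(t)}$ represent a set of simple roots for the roots of $\gfr_*$ that vanish on $t$; see \cite{Slo} and \cite[Theorem 1]{KM}. This set is $W_*$-conjugate to a subset of $\Delta'$, so it is part of a basis of $H_2(\widetilde Y_t,\Z)$. By the exact sequence of the contraction, $\hY_{q(t)}$ has cohomology only in degrees $0$ and $2$. Its $H^2$ is the annihilator of these roots in $\Lambda$, which is the lattice of invariants of $\Stab_{W_*}(t)$. By the Picard--Lefschetz formula, the monodromy on $\Lambda$ is the reflection representation of $W_*$. So pullback defines a map $R^2\hat\sigma_*\Z\to(q_*\Lambda)^{W_*}$, and it is bijective on stalks.
\end{proof}

\begin{prop}\label{p:period}
The period map $\per\colon\htt\to\Lambda\otimes\C=\tfr_L$, $t\mapsto[\omega_t]$, is a $W_*$-equivariant linear isomorphism.
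\end{prop}
\begin{proof}
The map is holomorphic and homogeneous of degree $1$, hence linear. It is equivariant because $\omega$ is defined on $\hY$. Both spaces have dimension $\operatorname{rk}\Delta'$, so it suffices to show that all linear coordinates on $\htt$ are linear combinations of periods. On $\hY_*$, the form $\omega$ is a constant multiple of the pullback of the homogeneous relative $2$-form of $S_*$, since their ratio is a homogeneous unit. The periods of the latter over the vanishing cycles are the roots of $\gfr_*$, up to a common nonzero factor \cite{Loo}. It remains to obtain the $\ell_i$.

Choose a general point $c=(b,0)\in\hc$. Then $\hY_c$ is smooth, so $q$ is \'etale over $c$, and $F(0,0,z)$ has distinct roots $z_1,\dots,z_k$. Over each point $u=v=w=0$, $z=z_\nu$ lies a chain of curves $C_{\nu,1},\dots,C_{\nu,m-1}$ in $\hY_c$. We deform $c$ to $(b,\varepsilon Q)$ and substitute $(\varepsilon u,\varepsilon^{m-1}v,\varepsilon w)$ for $(u,v,w)$. As $\varepsilon\to0$, the part of the surface near this chain tends to the simultaneous resolution of $uv=\prod(w+Q_i(z_\nu))$. The form $\omega/\varepsilon$ tends to $\pm\,du\wedge dw/(u\,F_z(0,0,z_\nu))$. Integrating over the circles $|u|=|v|$ along a path from $w=-Q_{i-1}(z_\nu)$ to $w=-Q_i(z_\nu)$ gives
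\[
\int_{C_{\nu,i}}\omega=\pm2\pi\sqrt{-1}\;\varepsilon\,\frac{Q_i(z_\nu)-Q_{i-1}(z_\nu)}{F_z(0,0,z_\nu)}+o(\varepsilon),
\]
with a sign independent of $\nu$. By Lagrange interpolation, the sum of the fractions over $\nu$ is $\ell_i-\ell_{i-1}$. These periods vanish along $Q=0$, where the curves stay holomorphic. So the period over $\sum_\nu C_{\nu,i}$ and the function $\pm2\pi\sqrt{-1}(\ell_i-\ell_{i-1})$ have the same differential at a point of $\htt$. Both are linear, so they are equal. Since $\ell_{m-2}=0$, this gives all the $\ell_i$.
\end{proof}

From now on we use $\per$ to identify $\hc$ with $\tfr_L/W_*$, and hence $\hB$ with $\Bb(\Sigma,L)$. By equivariance, $\lambda$ becomes the projection to $\tfr_*/W_*$, up to the action of an element of $\C^*$.

\subsection{The intermediate Jacobians}
Let $p$ be the universal cameral cover of $\Sigma\times\hBs$, put $\Lc=(p_*\Lambda)^{W_*}$, and let $\mathrm{pr}\colon\Sigma\times\hBs\to\hBs$ be the projection. Cameral curves over $\hBs$ may be singular, so we first describe the Hitchin fibers there.

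\begin{prop}\label{p:hitchin}
Over $\hBs$, the space $\mh(\Sigma,L)$ is a smooth family of abelian varieties, with the Hitchin section as zero section. It is the quotient of $R^1\mathrm{pr}_*(p_*\Oo\otimes\tfr_L)^{W_*}$ by the local system of lattices $R^1\mathrm{pr}_*\Lc$.
\end{prop}
\begin{proof}
Let $b\in\hBs$. We first show that every Higgs field $\varphi$ with characteristic $b$ is regular at each $x\in\Sigma$. In a local trivialization near $x$, let $\varphi_*$ be the component of $\varphi$ in $\gfr_*$. Put $b_*=\chi\circ\varphi_*$, where $\chi\colon\gfr_*\to\tfr_*/W_*$ is the adjoint quotient. If $\varphi_*(x)$ is not regular, then it lies in the closure of a subregular orbit. Every subregular orbit meets $S_*$ transversally, say at $e$. Along an orbit the image of $d\chi$ is constant, so
\[
\operatorname{im}(db_*)_x\subset\operatorname{im}d\chi_{\varphi_*(x)}\subset\operatorname{im}d\chi_e=\operatorname{im}d(\chi_{|S_*})_e .
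\]
The last space is a proper subspace by Kostant's criterion. So the pullback of $S_*$ along $b_*$ is singular at $(x,e)$. This is impossible, since that pullback is an open subset of $\widehat Z_b$.

We now use the following results of \cite{DG}; see also \cite[\S2]{Ng2}. The Hitchin section identifies everywhere regular Higgs bundles with torsors under the group scheme $J$ of regular centralizers. The sections of $J$ are the $W_*$-equivariant maps $f$ from the cameral cover to $T_L$ such that, for each root $\alpha$, we have $\alpha(f)=1$ on the zero locus of $\alpha$. The fibers of $J$ are connected because $Z(L)$ is connected.

The cameral curve of $b$ is reduced, as the general fiber of $\widehat Z_b\to\Sigma$ is smooth. A global section $f$ of $J_b$ is constant on each irreducible component, and each root vanishes somewhere on that component. Hence $H^0(\Sigma,J_b)=Z(L)$, and this is the automorphism group of every Higgs bundle over $b$. If such a Higgs bundle had a reduction to a proper parabolic subgroup, the associated graded Higgs bundle would lie over $b$ and have more automorphisms. So all of them are stable.

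It follows that $\mh(\Sigma,L)_{|\hBs}$ is an open and closed part of the moduli space of $J$-torsors, which is smooth over $\hBs$. It is also proper over $\hBs$, with connected general fiber \cite{Fa,DP}. So it is a family of abelian varieties. The last claim follows from the exponential sequence
\[
0\to\Lc\to(p_*\Oo\otimes\tfr_L)^{W_*}\to J\to1,
\]
because the exponential map of $H^0(\Sigma,J_b)=Z(L)$ is surjective.
\end{proof}

We recall how a Calabi--Yau integrable system gets its symplectic form \cite[\S2]{Be1}. Suppose that the Gauss--Manin derivative $\nabla[\Omega]$ is an isomorphism from the tangent bundle of the base onto $F^2H^3$. Then the polarization identifies $J^2$ with the quotient of the cotangent bundle by a Lagrangian family of lattices, and the canonical symplectic form descends. In our case the polarization is induced by the intersection form on $\Lambda\otimes\Q$.

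\begin{thm}\label{t:CY}
For $b\in\hBs$, the Hodge structure on $H^3(\widehat Z_b,\Z)$ is pure of type $(2,1)+(1,2)$. The map $\nabla[\Omega]\colon T\hBs\to F^2H^3$ is an isomorphism. For a suitable normalization of the invariant form on $\Lie L$, there is an isomorphism of algebraic integrable systems
\[
J^2(\hZ/\hBs)\cong\mh(\Sigma,L)_{|\hBs}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{p:cohom}, the only nonzero direct images of $\Z$ under $\hZ_{|\hBs}\to\Sigma\times\hBs$ are $\Z$ in degree $0$ and $\Lc$ in degree $2$. So the Leray spectral sequence identifies the local system of the groups $H^3(\widehat Z_b,\Z)$ with $R^1\mathrm{pr}_*\Lc$. By Proposition \ref{p:hitchin}, the latter is the first homology of the Hitchin fibers. We claim that this identification respects the Hodge structures up to a Tate twist. The weight filtrations are flat and the Hodge filtrations are holomorphic, so it suffices to check this for general $b$.

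For general $b$ the cameral curve $\widetilde\Sigma_b$ is smooth, and we argue as in \cite[\S3]{DDP}. The pullback $\widetilde Z_b\to\widetilde\Sigma_b$ of $\widetilde Y_K$ is a fiber bundle. The cohomology of its fibers is constant, equal to $\Z$ in degree $0$ and $\Lambda(-1)$ in degree $2$. Hence $H^3(\widetilde Z_b,\Q)=H^1(\widetilde\Sigma_b,\Q)\otimes\Lambda(-1)$. Pullback along $\widetilde Z_b\to\widehat Z_b$ gives an isomorphism of Hodge structures
\begin{equation}\label{e:hodge}
H^3(\widehat Z_b,\Q)\cong\big(H^1(\widetilde\Sigma_b,\Q)\otimes\Lambda\big)^{W_*}(-1).
\end{equation}
By Proposition \ref{p:hitchin}, the right hand side is the Hodge structure of the Hitchin fiber, up to a twist. This proves the claim. We obtain purity and the isomorphism of families of abelian varieties over all of $\hBs$.

We turn to the symplectic forms. For general $b$, integration along the fibers of $\widetilde Z_b\to\widetilde\Sigma_b$ shows that \eqref{e:hodge} takes $[\Omega_b]$ to the class of the tautological $\tfr_L$-valued $1$-form on $\widetilde\Sigma_b\subset(\tfr_L)_K$. Here we use that $\htt$ was identified with $\tfr_L$ by the periods of $\omega$. The Gauss--Manin derivative of this tautological form induces the symplectic form of the Hitchin system. For simple groups this is proved in \cite[\S3.6]{Be1}. For a torus it is immediate, since the Hitchin system is then the cotangent bundle of a power of the Jacobian of $\Sigma$. It follows for $L$ by isogeny.

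By Proposition \ref{p:hitchin}, the Hitchin symplectic form and the polarization define an isomorphism $T\hBs\to F^2H^3$ on all of $\hBs$. It agrees with $\nabla[\Omega]$ on a dense open subset, hence everywhere. So the Calabi--Yau symplectic form is defined over all of $\hBs$. The two symplectic forms agree over a dense open subset, and therefore coincide.
\end{proof}

\begin{ex}
For $\Delta=\mathrm C_2$ we have $\Delta'=\mathrm D_4$ and $\Delta_*=\mathrm A_3$, and $L\cong GL_4/\mu_2$. The open part of $\widehat Z_b$ given by \eqref{e:chart} is
\[
\xi\eta^2+\eta\,(c_1z+c_3)+z^2+\xi^2+b_2\xi+b_4=0,\qquad(\xi,\eta,z)\in K^2\oplus K\oplus K^2,
\]
with $c_j\in H^0(K^j)$. The new parameters $(c_1,c_3)$ span a space of dimension $g+5(g-1)=6g-5$. This is the genus of the fixed curve $X_b^\Cc$ \cite[Example 4.1.1]{BDW}, and so it is exactly the amount by which $\dim J^2(Z_b)$ exceeds $\dim\Bb$.
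\end{ex}

\end{document}
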